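# The computational price of covariates in repeated auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bidder takes part in $T$ Vickrey auctions, sees a covariate before each one, and learns the value of a good only by winning it. The benchmark is the best of $e^d$ policies that map covariates to $K$ price levels. Exponential weights has regret of order $\sqrt{dT}$ for every $K$, but it enumerates the policies. We study bidders who reach the policies only through an optimization oracle. For i.i.d. covariates and rich classes ($d\gtrsim K\wedge T^{1/6}$, up to a logarithm), we show that the optimal regret with polynomially many calls is $\sqrt{KdT}\wedge d^{2/5}T^{3/5}$, up to a logarithmic factor. Oracle efficiency therefore has a polynomial price even with i.i.d. covariates, although it has none under full information or bandit feedback. For adversarial covariates taking $n$ values, the corresponding rate is $\sqrt T\,(nd)^{1/4}$.

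*Keywords:* second price auctions, contextual bandits, partial feedback, optimization oracles, computational lower bounds.

## 1. Introduction

An advertiser on an ad exchange rarely knows what an impression is worth, and finds out only by buying it. Weed, Perchet and Rigollet [WPR16] modeled this situation as a sequence of Vickrey auctions with partial feedback. Their adversarial analysis rests on the fact that an auction has only two outcomes, so that one bid reveals the utility of every bid with the same outcome. The regret then avoids the polynomial dependence on the number of price levels that bandit feedback would entail. Feng, Podimata and Syrgkanis [FPS18] carried this idea over to other mechanisms.

The first two open questions of [WPR16] ask how to use covariates and how to compete with more than a fixed bid. Parametric models are one response; see [WHH+26] for a recent example. The general formulation compares the bidder with an arbitrary class of $e^d$ policies. Its statistical answer is short: exponential weights achieves regret $O(\sqrt{dT})$. But no bidder can enumerate a realistic class. What a bidder can hope to do is fit the best policy to a data set, and the question is whether this is enough.

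Learning with such an *optimization oracle* goes back to [KV05]. It is hard in the worst case [HK16], but a long line of work suggests that i.i.d. covariates remove the difficulty. For contextual bandits with $K$ actions, the optimal rate $\sqrt{KdT}$ is attainable on i.i.d. data [AHK+14]. With i.i.d. covariates and adversarial losses, the rates $T^{3/4}$ [RS16] and $T^{2/3}$ [SLKS16] were recently improved to $\tilde O(\sqrt{KdT})$ by Banihashem and Hajiaghayi [BH26]. In classification with full information, square-root regret is attainable even when the covariate distribution is unknown [BuH26].

Our main result is that this pattern fails for auctions, whose feedback lies between these two cases. For i.i.d. covariates and rich classes, the minimax rates are as follows, up to logarithms.

| Feedback | Unrestricted | Polynomially many oracle calls |
|---|---|---|
| Full information | $\sqrt{dT}$ | $\sqrt{dT}$ |
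| Vickrey auction | $\sqrt{dT}$ | $\sqrt{KdT}\wedge d^{2/5}T^{3/5}$ (this paper) |
| Bandit | $\sqrt{KdT}$ | $\sqrt{KdT}$ |

As long as $K\le(T/d)^{1/5}$, an oracle-efficient bidder gains essentially nothing from the side observations of the auction. Beyond that point the regret stops growing with $K$, and we determine it up to constants.

We also treat adversarial covariates from a set of size $n$. For classification, Haghtalab, Han, Shetty and Yang [HHSY22] obtained oracle-efficient regret of order $\sqrt T(nd)^{1/4}$, and of order $\sqrt{dT}\sigma^{-1/4}$ for $\sigma$-smooth covariates. Their algorithm-independent lower bound requires running time $o(\sqrt{d/\sigma})$. We show that both rates remain optimal, up to logarithms, with nearly exponentially many calls. The closest work to this second result concerns transductive prediction [AHR25, Wu26]. In particular, Wu [Wu26] studies whether polynomially many calls can match the halving algorithm. We have not been able to compare the results of that paper with Theorem 4 in detail, and they may overlap. That problem has neither i.i.d. covariates nor partial feedback, which are the subject of our main result.

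Several of our tools are borrowed. We use perturbed leaders [KV05] with geometric resampling [NB16]. Perturbing with a Poisson number of artificial covariates is due to [HHSY22], and Laplace noise on covariate–action pairs to [SKS16]. Lemma 3 is a version of the description of random $\pm1$ polytopes by Dyer, Füredi and McDiarmid [DFM92].

## 2. Sequential Vickrey auctions with covariates

At auction $t\in[T]$, the bidder sees a covariate $x_t\in\mathcal X$ and bids $b_t\in[0,1]$. The good has value $v_t\in[0,1]$, the highest competing bid is $m_t\in[0,1]$, and a bid $b$ has utility
$$u_t(b)=(v_t-m_t)\mathbb 1\{b>m_t\}.$$
The bidder then observes $m_t$, and observes $v_t$ only if $b_t>m_t$. The pair $(v_t,m_t)$ may depend on $x_t$ and on the past, but not on the bidder's randomness in round $t$.

Let $\mathcal B=\{1/K,2/K,\dots,1\}$, and let $\Pi$ be a set of policies $\pi:\mathcal X\to\mathcal B$ with $\log|\Pi|\le d$, where $d\ge1$. The pseudo-regret is
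$$\bar R_T=\max_{\pi\in\Pi}\mathbb E\sum_{t=1}^T\big[u_t(\pi(x_t))-u_t(b_t)\big].$$

The bidder knows $K,d,T$ and accesses $\Pi$ only through an oracle. A *query* is a finite list of pairs $(x^i,w^i)\in\mathcal X\times\mathbb R^{\mathcal B}$. The oracle returns a policy maximizing the *score* $\sum_iw^i(\pi(x^i))$, which the bidder may evaluate anywhere. Step functions span $\mathbb R^{\mathcal B}$, so this is the same as finding the best policy on a weighted list of auctions.

Ties are broken by a fixed order on policies. In our lower bounds, $\mathcal X$ is finite and the order is lexicographic. This amounts to a small perturbation of the query, independent of $\Pi$, that gives all maps $\mathcal X\to\mathcal B$ distinct scores. We may therefore assume there that no ties occur. The lower bounds restrict only the number of calls.

Define the loss $\ell_t(b)=1-m_t-u_t(b)\in[0,1]$. It equals $1-v_t$ for winning bids and $1-m_t$ for losing bids, so $\ell_t(b_t)$ is always observed. Let $A_t\subset\mathcal B$ be the set of bids with the same outcome as $b_t$, and let $P_t$ be the probability that the strategy gave to this outcome. The estimate $\ell_t(b_t)\mathbb 1\{b\in A_t\}/P_t$ has second moment at most $2$ when $b$ is an independent copy of $b_t$. The usual analysis of exponential weights over $\Pi$ thus gives $\bar R_T\le2\sqrt{dT}$, as in [WPR16, FPS18].

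Both of our upper bounds use the following strategy instead.

> **Algorithm 1: PerturbBid**
>
> **Input:** an integer $\Theta\ge1$ and the law of a random score $\Xi:\Pi\to\mathbb R$ with $\mathbb E\,\Xi(\pi)=0$ for all $\pi$. Set $\hat L_0=0$.
>
> In round $t$, a *draw* is the maximizer $\hat\pi$ of $\Xi-\hat L_{t-1}$ for a fresh copy of $\Xi$.
>
> 1. Make a draw and bid $b_t=\hat\pi(x_t)$. Observe $A_t$ and $\ell_t(b_t)$.
> 2. Make further draws until one has $\hat\pi(x_t)\in A_t$ or $\Theta$ have been made. Let $G_t$ be their number.
> 3. Set $\hat\ell_t(b)=G_t\,\ell_t(b_t)\mathbb 1\{b\in A_t\}$ and $\hat L_t(\pi)=\hat L_{t-1}(\pi)+\hat\ell_t(\pi(x_t))$.

Each round takes at most $\Theta+1$ calls, and at most three in expectation.

The *lead* of a draw at $x$ is the score of $\hat\pi$ minus the best score of a policy with $\pi(x)\ne\hat\pi(x)$. It is $+\infty$ if there is no such policy. With $\hat L_{t-1}$ held fixed, put
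$$p_t(x,b)=\mathbb P\{\hat\pi(x)=b\},\qquad \omega_{t,\theta}(x,b)=\mathbb P\{\hat\pi(x)=b\text{ and the lead at }x\text{ is at most }\theta\}.$$
We extend both to sets of bids by summation.

**Lemma 1.** *PerturbBid satisfies*
$$\bar R_T\le\mathbb E\max_\pi\Xi(\pi)+\frac T\Theta+\sum_{t=1}^T\mathbb E\big[G_t\,\omega_{t,G_t}(x_t,A_t)\big].$$

*Proof.* Let $\Xi$ be independent of the whole game. Let $\pi_t$ maximize $\Xi-\hat L_{t-1}$, with maximum $F_t$. Then $\hat\ell_t(\pi_{t+1}(x_t))\le F_t-F_{t+1}$.

The difference $\hat\ell_t(\pi_t(x_t))-\hat\ell_t(\pi_{t+1}(x_t))$ is at most $G_t$. It is positive only if $\pi_t(x_t)\in A_t$ and $\pi_{t+1}(x_t)\notin A_t$, and then the lead of $\pi_t$ at $x_t$ is at most $G_t$. Sum over $t$, use $F_{T+1}\ge\Xi(\pi)-\hat L_T(\pi)$, and average over $\Xi$. For every $\pi$ we get
$$\sum_t\sum_bp_t(x_t,b)\hat\ell_t(b)-\hat L_T(\pi)\le\mathbb E\max\Xi+\sum_tG_t\,\omega_{t,G_t}(x_t,A_t).$$

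If the outcome of a bid $b$ has probability $P$ in round $t$, the conditional mean of $\hat\ell_t(b)$ is $\ell_t(b)(1-(1-P)^\Theta)$. Hence $\hat L_T(\pi)$ underestimates the loss of $\pi$ in expectation. The first sum underestimates the bidder's expected loss by at most $2\max_PP(1-P)^\Theta\le1/\Theta$ per round. ∎

## 3. The stochastic setup

In this section the covariates are i.i.d. with law $\mu$. As in [RS16, SLKS16, BH26], the bidder can sample from $\mu$. Values and competing bids remain adversarial.

### 3.1. Pseudo-regret bound

Assume $d\le T$, and let $\Theta$ be the power of two in $[(T/d)^{2/5},2(T/d)^{2/5})$. For each scale $\theta\in\{1,2,4,\dots,\Theta\}$, let $\mathcal P_\theta$ be an independent collection of a Poisson number of i.i.d. pairs $(x,\varepsilon)$, where $x\sim\mu$ and $\varepsilon$ is independent and uniform on $\{\pm1\}^{\mathcal B}$. The mean number of pairs and the perturbation are
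$$n_\theta=d\,\Theta^{5/2}\theta^{-3/2},\qquad\Xi(\pi)=\sum_\theta\sum_{(x,\varepsilon)\in\mathcal P_\theta}\theta\,\varepsilon(\pi(x)).$$

**Theorem 1.** *With this perturbation, for every $K$, PerturbBid satisfies $\bar R_T\le140\,d^{2/5}T^{3/5}$.*

The proof rests on a margin condition that the perturbation creates: small leads are rare, even when measured relative to the probability of the bid.

**Lemma 2.** *Fix $\hat L_{t-1}$ and a scale $\theta$. Let $\Gamma_\theta(x)=\sum_b\omega_{t,\theta}(x,b)^2/p_t(x,b)$, with $0/0=0$. Then $\int\Gamma_\theta\,d\mu\le64d/n_\theta$.*

*Proof.* Write $p=p_t$ and $\omega=\omega_{t,\theta}$, and put $\lambda=\omega/(8p)\in[0,1/8]$. Define
$$Y(\pi)=\sum_{(x,\varepsilon)\in\mathcal P_\theta}\lambda(x,\pi(x))\,\varepsilon(\pi(x))-n_\theta\int\lambda(x,\pi(x))^2\,d\mu(x).$$
Since $\cosh\lambda-1\le\lambda^2$, we have $\mathbb Ee^{Y(\pi)}\le1$ for each $\pi$. Therefore $\mathbb EY(\hat\pi)\le\log|\Pi|\le d$.

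The Mecke formula [LP17, Theorem 4.1] states that $\mathbb E\sum_{a\in\mathcal P}f(a,\mathcal P)=\int\mathbb Ef(a,\mathcal P+\delta_a)\,d\nu(a)$ for a Poisson process of finite intensity $\nu$ and bounded measurable $f$. Let $\hat\pi^+$ be the maximizer after one more pair $(x,\varepsilon)$ is added to $\mathcal P_\theta$. The formula gives
$$\mathbb EY(\hat\pi)=n_\theta\int\sum_b\Big(\lambda(x,b)\,\mathbb E\big[\varepsilon(b)\mathbb 1\{\hat\pi^+(x)=b\}\big]-p(x,b)\lambda(x,b)^2\Big)d\mu(x).$$

Condition on everything except $\varepsilon(b)$. The indicator is nondecreasing in $\varepsilon(b)$, so the conditional expectation of $\varepsilon(b)\mathbb 1\{\hat\pi^+(x)=b\}$ is nonnegative. Suppose further that $\hat\pi(x)=b$, that a policy bidding some $b'\ne b$ at $x$ trails by at most $\theta$, and that $\varepsilon(b')=1$. If $\varepsilon(b)=1$, then $\hat\pi^+=\hat\pi$. If $\varepsilon(b)=-1$, the trailing policy overtakes every policy that bids $b$. The conditional expectation is then $1/2$.

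It follows that $\mathbb E[\varepsilon(b)\mathbb 1\{\hat\pi^+(x)=b\}]\ge\omega(x,b)/4$. Since $\lambda\omega/4-p\lambda^2=\omega^2/(64p)$, the lemma follows. ∎

*Proof of Theorem 1.* Take $\eta=\Theta^{-3/2}$. Since $\eta\theta\le1$,
$$\log\mathbb Ee^{\eta\Xi(\pi)}=\sum_\theta n_\theta(\cosh\eta\theta-1)\le\eta^2\sum_\theta n_\theta\theta^2=d\sum_\theta(\theta/\Theta)^{1/2}\le4d.$$
Thus $\mathbb E\max\Xi\le5d\,\Theta^{3/2}$.

Next condition on the past and on $(x_t,v_t,m_t)$. Let $A$ be the set of winning bids or the set of losing bids, and let $P=p_t(x_t,A)$. By Cauchy–Schwarz, $\omega_{t,\theta}(x_t,A)\le\sqrt{P\,\Gamma_\theta(x_t)}$. Rounding $G_t$ up to a power of two, we see that the event $A_t=A$ contributes to $\mathbb E[G_t\omega_{t,G_t}(x_t,A_t)]$ at most
$$\sum_\theta P\,(1-P)^{\lfloor\theta/2\rfloor}\,\theta\sqrt{P\,\Gamma_\theta(x_t)}\le1.2\sum_\theta\sqrt{\Gamma_\theta(x_t)/\theta},$$
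because $y^{3/2}e^{-y/2}\le1.2$ for $y\ge0$. There are two sets $A$, and $x_t$ is independent of $\hat L_{t-1}$. Lemma 2 and Jensen's inequality yield
$$\mathbb E\big[G_t\omega_{t,G_t}(x_t,A_t)\big]\le2.4\sum_\theta\sqrt{\frac{64d}{\theta n_\theta}}=\frac{19.2}\Theta\sum_\theta(\theta/\Theta)^{1/4}\le\frac{121}\Theta.$$
By Lemma 1, $\bar R_T\le5d\,\Theta^{3/2}+122\,T/\Theta\le140\,d^{2/5}T^{3/5}$. ∎

If $v_t$ is always revealed, one can use the true losses and a single scale with $n_1=T$. The same proof then gives $O(\sqrt{dT})$, which is the first row of the table.

### 3.2. Hiding from the oracle

The lower bounds conceal large sets of sign vectors behind much smaller ones. For a real vector $w$ and $k>0$, define
$$h_k(w)=\inf_{\lambda>0}\frac{k+\sum_i\log\cosh(\lambda w_i)}\lambda.$$
This is nondecreasing in $k$ and at most $\|w\|_1$. The function $I(a)=a\tanh a-\log\cosh a$ is the relative entropy of a sign with mean $\tanh a$ with respect to a fair sign. Differentiating in $\lambda$ shows that there are two cases.

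If $k\ge|\operatorname{supp}w|\log2$, then $h_k(w)=\|w\|_1$, which no sign vector exceeds.

Otherwise the infimum is attained at the $\lambda$ for which $a=\lambda w$ satisfies $\sum_iI(a_i)=k$. We call $a$ the *tilt at level $k$*, and put $r_i=\tanh a_i$ and
$$\phi(z)=\langle a,z\rangle-\sum_i\log\cosh a_i=\sum_i\log(1+r_iz_i).$$
For sign vectors $z$, and with $U$ a uniform sign vector,
$$\langle w,z\rangle>h_k(w)\iff\phi(z)>k,\qquad\mathbb Ee^{\phi(U)}=1,\qquad\|r\|_2^2\le2k.\tag{1}$$
The last statement is Pinsker's inequality.

A set $\mathcal M\subset\{\pm1\}^n$ is a *$k$-mask* if $\max_{z\in\mathcal M}\langle w,z\rangle\ge h_k(w)$ for every $w$. A *random reflection* multiplies all its elements coordinatewise by one uniform sign vector. The result is again a $k$-mask, and each of its elements is uniform.

**Lemma 3.** *There is a $k$-mask in $\{\pm1\}^n$ with $\log|\mathcal M|\le(\sqrt k+3)^2+2\log(n+1)$.*

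*Proof.* We first show that every set $\{z:\langle w,z\rangle\ge h_k(w)\}$ has uniform measure at least $\gamma=e^{-(\sqrt k+3)^2}$. Let $k_1=(\sqrt k+2)^2$. If $|\operatorname{supp}w|\log2\le k_1$, the vectors that agree in sign with $w$ suffice.

Otherwise take the tilt at level $k_1$. Under the product measure with density $e^\phi$, the variable $\phi$ has mean $k_1$ and variance $\sum_ia_i^2/\cosh^2a_i\le\|r\|_2^2\le2k_1$. So the event $|\phi-k_1|\le2\sqrt{k_1}$ has tilted measure at least $1/2$, and uniform measure at least $\frac12e^{-k_1-2\sqrt{k_1}}\ge\gamma$. On this event $\phi\ge k$, which implies $\langle w,z\rangle\ge h_k(w)$.

By Sauer's lemma, halfspaces cut out at most $2^{(n+1)^2}$ subsets of the cube. A sample of $\lfloor(n+1)^2/\gamma\rfloor$ uniform points meets all those of measure at least $\gamma$ with positive probability. ∎

**Definition.** A random set $\mathcal H$ of sign vectors is *$(k,\delta)$-hidden* if, for each fixed $w$,
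$$\mathbb P\Big\{\max_{z\in\mathcal H}\langle w,z\rangle>h_k(w)\Big\}\le\delta.$$

A query chosen independently of such a set is unlikely to prefer any of its elements to the best element of a $k$-mask. We record two properties.

* **(H1)** A list of at most $e^k$ points, each uniformly distributed, is $(k+q,e^{-q})$-hidden for every $q>0$. This follows from (1), Markov's inequality and a union bound.
* **(H2)** The product of a $(k,\delta)$-hidden set and a $(k',\delta')$-hidden set is $(k+k',\delta+\delta')$-hidden, because $h_k(w)+h_{k'}(w')\le h_{k+k'}(w,w')$.

The *$J$-dilution* of $\mathcal H$ replaces each coordinate by a group of $J$ coordinates. One uniformly chosen member of each group carries the original coordinate. The others carry fair signs that are common to all elements of $\mathcal H$. These choices are independent of each other and of $\mathcal H$. Dilution preserves cardinality, but it essentially divides the required level of a mask by $J$.

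**Lemma 4.** *Let $J$ be a power of two and $q>0$. The $J$-dilution of a $(k,\delta)$-hidden set is $\big((\sqrt{k/J}+5\sqrt q)^2,\ \delta+e^{-q}\log_2J\big)$-hidden.*

*Proof.* We show that a $2$-dilution is $(k',\delta+e^{-q})$-hidden, where $\sqrt{k'}=\sqrt{k/2}+\sqrt{2q}$. Iterating then proves the lemma, since $\sqrt2/(1-2^{-1/2})<5$.

Fix $w$. We may assume that its tilt $a$ at level $k'$ exists. Let $S$ be the set of chosen coordinates and $y$ the signs placed on the others. Conditioning on $S$, and taking $\lambda=2$ in the definition of $h_k$, we have with probability at least $1-\delta$
$$\max_{z\in\mathcal H}\langle a_S,z\rangle\le h_k(a_S)\le\frac k2+\frac12\sum_{i\in S}\log\cosh2a_i.$$
Since $\cosh2a_i=(1+r_i^2)\cosh^2a_i$, every element of the dilution then satisfies $\phi\le k/2+Y$, where
$$Y=\frac12\sum_{i\in S}\log(1+r_i^2)+\sum_{i\notin S}\log(1+r_iy_i).$$

Let $\alpha\in[0,1]$. Concavity gives $(1+r_i^2)^{\alpha/2}\le1+\alpha r_i^2/2$. The binomial series gives $\mathbb E(1+r_iy_i)^\alpha\le1-\alpha(1-\alpha)r_i^2/2$. Averaging over the two choices in a group $\{i,i'\}$, its factor in $\mathbb Ee^{\alpha Y}$ is at most $1+\alpha^2(r_i^2+r_{i'}^2)/4$. By (1), $\mathbb Ee^{\alpha Y}\le e^{\alpha^2k'/2}$.

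With $\alpha=\sqrt{2q/k'}\le1$, we get $\mathbb P\{Y>\sqrt{2qk'}\}\le e^{-q}$. Finally, $k/2+\sqrt{2qk'}\le k'$, and (1) concludes the proof. ∎

### 3.3. Lower bound

**Theorem 2.** *There are universal constants $c,C>0$ with the following property. Let $K\ge2$, $Q\ge1$ and $C\log(2QT)\le d\le T$. For every strategy making at most $Q$ oracle calls, there are a class with $\log|\Pi|\le d$ and an oblivious adversary such that*
$$\bar R_T\ge c\min\left\{\sqrt{KdT},\ \ d^{2/5}T^{3/5},\ \ d\sqrt{\frac T{\log(2QT)}}\right\}.$$
*The covariates are i.i.d. and uniform on a known set of size $O(T^2)$.*

The game will consist of $J$ phases with decreasing prices. In each phase one small cell of covariates contains profitable goods, and recognizing it takes order $d$ nats of information. This would normally require $\log|\Pi|$ to be of order $Jd$. Dilution allows each future phase to be concealed by a mask with logarithmic size of order only $d/J$.

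*Proof.* Let $q=\log(4QT^2)$ and $s=d/C_0$, where $C_0\ge1$ is a universal constant fixed in Step 1. Let $J$ be the largest power of two with
$$J\le\min\{K/2,\ (T/d)^{1/5},\ s/(4q)\}.$$
It exists if $C$ is large enough. It suffices to prove a bound of order $\sqrt{JsT}$. Put
$$\tau=\lfloor T/J\rfloor,\qquad\Delta=J^2\sqrt{\frac s{18\tau}},\qquad N=\frac\tau{J^4}.$$
Since $sJ^5\le T$ and $\tau\ge T/(2J)$, we have $\Delta\le1/3$. Also $9\Delta^2N=s/2$.

**Step 1: the class.** Let $W=[2T]\times\mathbb Z_J$ and $\mathcal X=[2J]\times W$. We write covariates as $(g,i,l)$ and call $\{g\}\times W$ a *window*. Choose prices $\rho_1>\dots>\rho_J$ in $[1/4,3/4]$, each midway between two consecutive points of $\mathcal B$.

Let $\mathbf g=(g_1,\dots,g_J)$ be distinct windows, and let $\mathbf z=(z_1,\dots,z_J)$ with $z_j\in\{\pm1\}^W$. The policy $\pi[\mathbf g,\mathbf z]$ bids $\rho_j+z_j(i,l)/(2K)$ at $(g_j,i,l)$, and bids $1/K$ on the other windows.

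By Lemma 3, fix an $s$-mask $\mathcal C\subset\{\pm1\}^{2T}$ and a $k$-mask $\mathcal M\subset\{\pm1\}^W$, where
$$\sqrt k=\sqrt{\frac{\log(|\mathcal C|+1)+q}J}+5\sqrt q.$$
Draw a uniform sequence $\mathbf g^*$ of distinct windows. For each $j\in[J]$, draw independently and uniformly:

* shifts $\kappa_j\in\mathbb Z_J^{2T}$, signs $y_j\in\{\pm1\}^W$, and a random reflection $\mathcal C_j$ of $\mathcal C$;
* an offset $l_j^*\in\mathbb Z_J$ and a word $c_j^*\in\{\pm1\}^{2T}$.

For $l\in\mathbb Z_J$ and $c\in\{\pm1\}^{2T}$, let $E_j(l,c)\in\{\pm1\}^W$ equal $c(i)$ at each position $(i,\kappa_j(i)+l)$, and equal $y_j$ elsewhere. Put $z_j^*=E_j(l_j^*,c_j^*)$ and
$$\mathcal Z_j=\{(z_1^*,\dots,z_{j-1}^*)\}\times E_j(\mathbb Z_J,\mathcal C_j)\times\mathcal M^{J-j},\qquad\mathcal Z_j^*=\{(z_1^*,\dots,z_j^*)\}\times\mathcal M^{J-j}.$$
The class $\Pi$ consists of all $\pi[\mathbf g,\mathbf z]$ with $\mathbf g$ arbitrary and $\mathbf z\in\bigcup_j(\mathcal Z_j\cup\mathcal Z_j^*)$.

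We have $\log|\mathcal C|=O(s)$ and $\log|\mathcal M|=O(s/J+q)$. As $4Jq\le s$,
$$\log|\Pi|\le J\log(2J)+\log(2J^2|\mathcal C|)+J\log|\mathcal M|\le C_0s=d$$
for a universal $C_0$.

**Step 2: the auctions.** There are $J$ phases of $\tau$ rounds. In phase $j$, an auction with covariate $(g,i,l)$ is *open* if $g\notin\{g_1^*,\dots,g_{j-1}^*\}$, $y_j(i,l)=-1$, and the index $i$ has not occurred in an earlier round. All other auctions, including those after the last phase, have $m_t=v_t=1$ and cannot be won.

In phase $j$, the *cell* of $(g,i,l)$ is $(g,l-\kappa_j(i))$, and the *true cell* is $(g_j^*,l_j^*)$. An open auction has $m_t=\rho_j$ and $v_t=\rho_j+\zeta_t/4$, where $\zeta_t$ is a fresh sign with mean
$$-\Delta+2\Delta\,c_j^*(i)\,\mathbb 1\{x_t\text{ lies in the true cell}\}.$$

Consider $\pi^*=\pi[\mathbf g^*,\mathbf z^*]\in\Pi$ in phase $j$. The earlier windows have no open auctions, and $\pi^*$ bids below $\rho_j$ on later and unassigned windows. On window $g_j^*$, an open auction outside the true cell has $z_j^*(i,l)=y_j(i,l)=-1$. Hence $\pi^*$ wins exactly the open auctions in the true cell with $c_j^*(i)=1$, each of which is worth $\Delta/4$ in expectation.

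A covariate lies in the true cell with probability $1/(2J^2)$. The two signs $y_j(i,l)$ and $c_j^*(i)$ are favorable with probability $1/4$, and the index is new with probability at least $1/2$. Averaging over the construction,
$$\mathbb E\sum_tu_t(\pi^*(x_t))\ge\frac{J\tau\Delta}{64J^2}\ge\frac{\sqrt{JsT}}{384}.\tag{2}$$

**Step 3: an ideal game.** A *breach* occurs in phase $j$ when the number of the bidder's wins in the true cell during that phase first exceeds $N$. In the ideal game, the oracle in phase $j$ maximizes only over policies with
$$\mathbf z\in\mathcal Z_1\cup\mathcal Z_1^*\cup\dots\cup\mathcal Z_{j-1}\cup\mathcal Z_{j-1}^*\cup\mathcal Z_j.$$
After a breach, it also includes $\mathcal Z_j^*$. We claim that every strategy has expected utility at most zero in this game.

Condition on all data and play of the earlier phases and on $(\kappa_j,y_j,\mathcal C_j)$. This determines the oracle before the breach. The true cell is uniform among $H=(2J-j+1)J\ge J^2$ cells. Each open auction uses a new coordinate of $c_j^*$. So, given the true cell and the covariates, the signs $\zeta_t$ of the phase are i.i.d. with mean $-\Delta$.

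Let $V$ be the number of wins up to and including the breach, or in the whole phase if there is none. These wins have total expected utility $-\frac\Delta4\mathbb EV$.

Now consider the run of the phase in which the oracle is never enlarged. It is independent of the true cell, and it agrees with the ideal game up to the breach. Suppose that $L$ cells exceed $N$ wins in this run. Given the run, a breach has probability $L/H$. If the true cell is the $a$-th to exceed $N$ wins, then $V\ge aN$. If it is none of them, then $V\ge LN$. The conditional mean of $V$ is therefore at least $LN/2$, and
$$\mathbb EV\ge\tfrac12NJ^2\,\mathbb P\{\text{breach}\}.$$

After a breach, each round has expected utility at most $\frac\Delta4\cdot\frac1{2J^2}$, even conditionally on the whole construction. The expected utility of the phase is thus at most
$$\frac\Delta4\,\mathbb P\{\text{breach}\}\Big(\frac\tau{2J^2}-\frac{NJ^2}2\Big)=0.$$

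**Step 4: the two oracles agree.** Consider a query made in phase $j$ of the ideal game. It gives $\pi[\mathbf g,\mathbf z]$ a score of the form $f(\mathbf g)+\sum_{j'}\langle w_{j',g_{j'}},z_{j'}\rangle$, where the vectors $w_{j',g}\in\mathbb R^W$ are determined by the query.

For $j'>j$, the data $(\kappa_{j'},y_{j'},\mathcal C_{j'},c_{j'}^*)$ are independent of the query. For each $l$, the set $E_{j'}(l,\mathcal C_{j'}\cup\{c_{j'}^*\})$ is the $J$-dilution of a list of $|\mathcal C|+1$ uniform points. By (H1) and Lemma 4, it is $(k,Je^{-q})$-hidden. Take a union bound over $j',g,l$. Except with probability $2J^4e^{-q}$, in every policy of $\Pi$, every component $z_{j'}$ with $j'>j$ can be replaced by an element of $\mathcal M$ without lowering the score. This moves every $\mathbf z$ of a later family into $\mathcal Z_j^*$, which settles queries made after the breach.

For a query made before the breach, condition on the history, on $(\kappa_j,y_j,\mathcal C_j)$ and on the true cell. The coordinates of $c_j^*$ are then independent. They are fair, except for at most $N$ of them, one for each win in the true cell. By Bayes' rule, each of those has mean at most $2\Delta/(1-\Delta)\le3\Delta$ in absolute value. The density of $c_j^*$ with respect to the uniform law therefore has second moment at most $(1+9\Delta^2)^N\le e^{s/2}$.

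Let $w$ be the restriction of $w_{j,g}$ to the positions $(i,\kappa_j(i)+l_j^*)$. By (H1) and Cauchy–Schwarz,
$$\mathbb P\{\langle w,c_j^*\rangle>h_s(w)\}\le\sqrt{e^{s/2}e^{-s}}\le e^{-q}.$$
Take a union bound over $g$, and recall that $\mathcal C_j$ is an $s$-mask. Except with probability $2Je^{-q}$, the component $z_j^*$ can be replaced by an element of $E_j(l_j^*,\mathcal C_j)$ without lowering the score. This moves $\mathbf z$ from $\mathcal Z_j^*$ into $\mathcal Z_j$.

Each answer of the ideal oracle thus differs from that of the real oracle with probability at most $4J^4e^{-q}\le1/(QT)$. Run both games with the same randomness. They coincide except with probability $1/T$, and utilities lie in $[-1/4,1/4]$. So the bidder's expected utility in the real game is at most $1/2$.

By (2), some realization of the construction has $\bar R_T\ge\sqrt{JsT}/384-1/2$. For large $C$, this is at least $\sqrt{JsT}/768$. ∎

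The result of [BH26] is an oracle-efficient algorithm for adversarial contextual bandits with $K$ actions, i.i.d. contexts and a context sampler, with expected regret $O(\sqrt{KT\log(2|\Pi|)}\,\log(2KT))$. Apply it to the losses $\ell_t$ and combine it with Theorems 1 and 2. Under the hypothesis below, the third term in Theorem 2 is never the smallest.

**Corollary.** *Let $K\ge2$, let $Q$ be a sufficiently large polynomial in $K$ and $T$, and suppose that $C(K\wedge T^{1/6})\log(2QT)\le d\le T$. The minimax pseudo-regret with $Q$ calls is of order*
$$\sqrt{KdT}\ \wedge\ d^{2/5}T^{3/5}.$$
*This holds up to a factor $O(\log(2KT))$, and up to universal constants when $K\ge(T/d)^{1/5}$.*

The obstruction is not specific to auctions. A bid reveals the utility of all lower bids, so Theorem 2 also applies to the fixed feedback graph in which each action observes itself and all smaller actions. This graph has independence number one. Hence the guarantees in terms of the independence number known for feedback graphs [ACDK15] have no oracle-efficient counterpart of order $\sqrt{dT}$, even with i.i.d. contexts.

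## 4. The adversarial setup

Now $|\mathcal X|=n$, and the adversary also chooses the covariates. We assume $d\le n$.

### 4.1. Pseudo-regret bound

Let $\Xi(\pi)=\beta\sum_x\xi(x,\pi(x))$, where the $\xi(x,b)$ are independent standard Laplace variables and $\beta=\sqrt T(nd)^{-1/4}$. Take $\Theta=T$.

**Theorem 3.** *With this perturbation, for every $K$, PerturbBid satisfies $\bar R_T\le8\sqrt T(nd)^{1/4}$.*

*Proof.* We have $\mathbb Ee^{\eta\xi}\le e^{2\eta^2}$ for $\eta^2\le1/2$. Taking $\eta^2=d/(2n)$ gives $\mathbb E\max\Xi\le\beta\sqrt{8nd}$.

Given the other noise variables, $\hat\pi(x)=b$ when $\beta\xi(x,b)$ exceeds a threshold, and the lead is the excess. The Laplace law has hazard rate at most one, so $\omega_{t,\theta}(x,b)\le\theta\,p_t(x,b)/\beta$. A geometric variable with parameter $P$ has second moment at most $2/P^2$. Each of the two outcomes therefore contributes at most $2/\beta$ per round to the last term of Lemma 1. Hence $\bar R_T\le\beta\sqrt{8nd}+1+4T/\beta$. ∎

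### 4.2. Lower bound

**Theorem 4.** *There are universal constants $c,C>0$ with the following property. Let $K\ge2$, $Q\ge1$, $T\ge\sqrt{nd}$ and $\Lambda=\log(en/d)$, and assume $C\Lambda^3\log(2nQT)\le d\le n$. For every strategy making at most $Q$ oracle calls, there are a class with $\log|\Pi|\le d$ and an oblivious adversary such that*
$$\bar R_T\ge c\sqrt T\,(nd/\Lambda)^{1/4}.$$
*This holds even if $v_t$ is revealed after every auction.*

*Proof.* Let $s=\lfloor d/(5\Lambda)\rfloor$, $D=\lfloor\log_4(n/s)\rfloor$ and $q=9\log(2nQT)$. For large $C$ we have $s\ge d/(10\Lambda)$, $2D+1\le5\Lambda$ and $100D^2q\le s$. For $j\le D$, put
$$k_j=(\sqrt s+10j\sqrt q)^2\le4s,\qquad\delta_j=3(2^j-1)e^{-q}.$$

**Step 1: the class.** An object of level $j$ consists of a random set $\mathcal G_j\subset\{\pm1\}^{s4^j}$, an element $y\in\mathcal G_j$, and an ordered list of $2^j$ disjoint blocks of $s$ coordinates. At level zero, $\mathcal G_0=\{\pm1\}^s$, the element $y$ is uniform, and there is one block.

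To pass to level $j+1$, take two independent objects of level $j$. Apply independent $2$-dilutions to them, obtaining $(\mathcal G',y')$ and $(\mathcal G'',y'')$. Let $\mathcal M$ be an independent random reflection of a $k_j'$-mask from Lemma 3, where $k_j'=(\sqrt{k_j/2}+5\sqrt q)^2$. Define
$$\mathcal G_{j+1}=(\mathcal G'\times\mathcal M)\cup(\{y'\}\times\mathcal G''),\qquad y=(y',y'').$$
The blocks are the images of those of the first object, followed by the images of those of the second.

We check by induction that $\mathcal G_j$ is $(k_j,\delta_j)$-hidden. This is clear for $j=0$. By Lemma 4, $\mathcal G'$ and $\mathcal G''$ are $(k_j',\delta_j+e^{-q})$-hidden, and $k_j'\le k_{j+1}/2$. By Lemma 3,
$$\log|\mathcal M|+q\le(\sqrt{k_j/2}+7\sqrt q)^2\le k_{j+1}/2.$$
So $\mathcal M$ is $(k_{j+1}/2,e^{-q})$-hidden by (H1). As $\mathcal G_{j+1}\subset\mathcal G'\times(\mathcal M\cup\mathcal G'')$, a union bound and (H2) complete the induction.

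The same display gives $|\mathcal M|+1\le e^{2s}$. Therefore $\log|\mathcal G_D|\le(2D+1)s\le d$.

**Step 2: visible data.** To each block we attach *visible data* and a subset $\mathcal V\subset\mathcal G_j$ determined by them. At level zero nothing is visible and $\mathcal V=\mathcal G_0$. At level $j+1$, write $\mathcal V'$ or $\mathcal V''$ for the diluted subset inherited from level $j$.

* For a block of the first object, the visible data are its inherited data, the first dilution and $\mathcal M$. Set $\mathcal V=\mathcal V'\times\mathcal M$.
* For a block of the second object, they are its inherited data, both dilutions, $\mathcal M$ and the entire first object. Set $\mathcal V=(\mathcal G'\times\mathcal M)\cup(\{y'\}\times\mathcal V'')$.

The visible data increase along the list of blocks. They determine the current block, the earlier blocks, and $y$ on the earlier blocks. They leave $y$ uniform on the current block. Moreover, conditionally on them, each fixed $w$ satisfies
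$$\mathbb P\Big\{\max_{\mathcal G_j}\langle w,\cdot\rangle>\max_{\mathcal V}\langle w,\cdot\rangle\Big\}\le\delta_j.\tag{3}$$
Indeed, (3) is trivial at level zero, and in the second case it is inherited. In the first case, the maxima over $\mathcal G'$ and $\mathcal V'$ agree except with probability $\delta_j$. The set $\mathcal G''$ is independent of the visible data, so it beats $\mathcal M$ with probability at most $\delta_j+e^{-q}$. These probabilities add up to at most $\delta_{j+1}$.

**Step 3: the auctions.** Identify the $s4^D\le n$ coordinates with covariates. Fix a price $\rho\in[1/4,3/4]$ midway between consecutive points of $\mathcal B$. The policy indexed by $z\in\mathcal G_D$ bids $\rho+z(x)/(2K)$ on these covariates and $1/K$ on the others.

Play one phase of $\tau=\lfloor T/2^D\rfloor\ge s$ rounds for each block. In a phase, $x_t$ is uniform on the block, $m_t=\rho$ and $v_t=\rho+\zeta_t/4$. Here $\zeta_t$ is a fresh sign with mean $\Delta y(x_t)$, and $\Delta=\frac12\sqrt{s/\tau}$. Any remaining rounds have uniform covariates and $m_t=v_t=1$.

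In the ideal game, the oracle maximizes over the set $\mathcal V$ of the current block. If $x_t$ has occurred $k$ times before, the only information about $y(x_t)$ consists of $k$ signs. Their two possible laws have Hellinger affinity $(1-\Delta^2)^{k/2}$, and hence total variation distance at most $\Delta\sqrt k$. Since $\mathbb Ek\le\tau/s$, the bidder's outcome differs from that of the policy $y$ with probability at least $1/4$. Each such difference costs $\Delta/4$ in expectation. The expected regret in the ideal game is therefore at least
$$\frac{2^D\tau\Delta}{16}\ge\frac{\sqrt{2^DsT}}{46}.$$

By (3), the real and ideal games coincide except with probability $Q\delta_D\le1/T$. This changes the expected regret by at most $1/2$. Since $2^Ds\ge\frac12\sqrt{ns}$, some realization of the construction satisfies the theorem. ∎

This instance is a binary classification problem. Each covariate has density at most $1/\sigma$ with respect to the uniform law, where $\sigma=s/n$. In these terms the bound reads $\tilde\Omega(\sqrt{dT}\,\sigma^{-1/4})$, which matches the smoothed upper bound of [HHSY22].

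## 5. Conclusion and open questions

Covariates are statistically harmless in repeated Vickrey auctions, but they are costly for a bidder who relies on an optimization oracle. For rich classes we have determined this cost in both setups. Several questions remain.

1. For small classes and fine grids, our bounds in the stochastic setup do not match. They leave the interval between $\tilde\Omega(d\sqrt T)$ and $O(d^{2/5}T^{3/5})$. Is regret $\mathrm{poly}(d)\sqrt T$ achievable for every $K$?
2. Theorem 1 uses a sampler for the covariates. Can past covariates replace it, as they do for classification in [BuH26]?
3. Our lower bounds concern black-box access. Is there an explicit class, with a polynomial-time optimizer, for which the same gaps follow from a standard complexity assumption?
4. Which feedback structures allow statistically optimal oracle-efficient learning with i.i.d. covariates? Full information and bandit feedback do, and one-sided feedback does not.

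## References

[ACDK15] N. Alon, N. Cesa-Bianchi, O. Dekel and T. Koren. Online learning with feedback graphs: beyond bandits. COLT, 2015.

[AHK+14] A. Agarwal, D. Hsu, S. Kale, J. Langford, L. Li and R. Schapire. Taming the monster: a fast and simple algorithm for contextual bandits. ICML, 2014.

[AHR25] I. Attias, S. Hanneke and A. Ramaswami. Tradeoffs between mistakes and ERM oracle calls in online and transductive online learning. arXiv:2506.00135.

[BH26] K. Banihashem and M. Hajiaghayi. Near-optimal regret for oracle-efficient adversarial contextual bandits. arXiv:2611.17109.

[BuH26] G. Buzaglo and E. Hazan. Oracle-efficient online classification with stochastic inputs and adversarial outputs. arXiv:2609.33760.

[DFM92] M. Dyer, Z. Füredi and C. McDiarmid. Volumes spanned by random points in the hypercube. *Random Structures & Algorithms* 3, 1992.

[FPS18] Z. Feng, C. Podimata and V. Syrgkanis. Learning to bid without knowing your value. EC, 2018.

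[HHSY22] N. Haghtalab, Y. Han, A. Shetty and K. Yang. Oracle-efficient online learning for beyond worst-case adversaries. arXiv:2202.08549.

[HK16] E. Hazan and T. Koren. The computational power of optimization in online learning. STOC, 2016.

[KV05] A. Kalai and S. Vempala. Efficient algorithms for online decision problems. *J. Comput. System Sci.* 71, 2005.

[LP17] G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.

[NB16] G. Neu and G. Bartók. Importance weighting without importance weights: an efficient algorithm for combinatorial semi-bandits. *JMLR* 17, 2016.

[RS16] A. Rakhlin and K. Sridharan. BISTRO: an efficient relaxation-based method for contextual bandits. ICML, 2016.

[SKS16] V. Syrgkanis, A. Krishnamurthy and R. Schapire. Efficient algorithms for adversarial contextual learning. ICML, 2016.

[SLKS16] V. Syrgkanis, H. Luo, A. Krishnamurthy and R. Schapire. Improved regret bounds for oracle-based adversarial contextual bandits. NeurIPS, 2016.

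[WHH+26] Y. Wen, Z. Hu, Y. Han, Y. Yao and Z. Zhou. The (marginal) value of a search ad: an online causal framework for repeated second-price auctions. arXiv:2605.01756.

[WPR16] J. Weed, V. Perchet and P. Rigollet. Online learning in repeated auctions. COLT, 2016. arXiv:1511.05720.

[Wu26] C. Wu. The complexity of oracle-efficient realizable transductive learning. arXiv:2611.28757.
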